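\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bet}{\boldsymbol\eta}
\newcommand{\bgam}{\boldsymbol\gamma}
\newcommand{\beps}{\boldsymbol\varepsilon}
\newcommand{\bth}{\boldsymbol\theta}
\DeclareMathOperator*{\esssup}{ess\,sup}
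\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\begin{center}
{\LARGE Local projections identify policy counterfactuals\\[0.3em] without a linear envelope}\\[1.25em]
{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\citet{wang} shows that local projections identify policy-peg impulse responses
and policy-path effects when the economy is a linear moving average. We
determine what is identified without linearity. For restrictions on the expected
policy path, including the peg, the same regression with new instruments
recovers the counterfactual exactly in nonlinear and noninvertible economies. If
the intervention exponentially tilts the policy shock, which for Gaussian shocks
is the usual additive shift, a proxy with unknown scale and unknown noise
distribution suffices. Mixtures of tilts are the only interventions that such a
proxy can always identify. For restrictions on the realized path, the error in
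the average effect is bounded by a product of two nonlinearity measures, so
linearity of either the policy block or the outcome block is enough. No estimand
satisfies this bound with a smaller constant. Without restrictions on these
blocks, the identified set for the average effect is the real line, even when
the data are exactly linear and Gaussian.
\end{abstract}

\section{Introduction}

Macroeconomists often ask what would have happened had the policy rate been held
fixed after a shock, or had it followed another path for several periods. In the
tradition of \citet{bgw} and \citet{simszha}, the path is enforced by a string
of policy surprises. \citet[Theorem~4.1]{wang} proves that the resulting
policy-peg impulse responses and policy-path effects are coefficients in a local
projection (LP) of the outcome on the policy path, with the policy shocks as
instrumental variables (IV).

Wang defines both objects for a general structural mapping, but the theorem
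assumes a linear structural vector moving average (SVMA). This excludes lower
bounds on interest rates, state dependence, and asymmetric responses. Section~6
of that paper argues that such settings typically call for an explicit model of
the state and its transitions. It is therefore natural to ask whether the
linearity assumption can be deleted.

This paper answers the question for both objects. The answer is yes when the
restriction is placed on the expected policy path, as it is for the peg. The
answer is no when the restriction is placed on the realized path.

We make three contributions. First, we construct instruments under which the
linear LP identifies the peg response, and the effect of any feasible change in
the expected path, with no functional-form restriction on the economy
(Theorem~\ref{thm:main}). The result is exact for interventions of any feasible
size. A monotone first stage delivers the rank condition, uniqueness of the
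intervention, and the set of feasible paths. In a linear economy the coefficients
are Wang's. Theorem~\ref{thm:scope} gives a necessary and sufficient condition
for the original path regression to remain valid, and
Theorem~\ref{thm:oneshot} covers one-shot interventions.

Second, we study restrictions on the realized path. The LP estimand equals the
average realized effect if, at each date, either the intervention moves the
instrument by a nonrandom amount or the outcome is linear in the instrument. In
general the error is bounded by a sum of products of the departures from these
two conditions, and the constant is optimal among all estimands
(Theorem~\ref{thm:bound}). Some such restriction is indispensable. Every economy
in a broad regular class is observationally equivalent to one in which the
average effect equals any prescribed number (Theorem~\ref{thm:none}).

Third, we characterize what a noisy proxy for the policy shock can identify. An
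intervention is identifiable at every noise level if and only if it is a mixture
of exponential tilts. The additive design has this property if and only if the
shock is Gaussian (Theorem~\ref{thm:proxy}).

\textit{Relation to the literature.}---The counterfactuals of \citet{mw},
\citet{bm}, \citet{wang}, and \citet{km} are derived in linear models. In
nonlinear models, \citet{rs} and \citet{kpm} interpret linear LPs as weighted
averages of marginal effects. The closest nonlinear result is that of
\citet{ghkp}, who use a density ratio to identify and estimate the response to a
finite shift in a single shock. Their shock is observed or is the additive
residual of a predetermined variable. They impose no path restriction and leave
identification by instruments for future work. Our weights for the additive
design are products of their density ratio.

Exponential tilting is a familiar device in forecasting \citep{rtw} and in causal
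inference \citep{dh,ssk}. \citet{rlk} tilt an observed instrument for a binary
treatment and obtain a Wald ratio, which is the analogue of our regression for a
one-period window. They also use the rank-preserving implementation adopted
below. The factorization of exponentials under additive measurement error is
known from corrected scores \citep{nakamura}. We use it to identify path
counterfactuals without knowing the error distribution, and we prove a converse.

Our negative results relate to triangular IV models. \citet{in} identify policy
effects when the first stage has a scalar unobservable. \citet{hhkm}, correcting
\citet{kasy}, show that the identification argument based on monotonicity in the
instrument alone fails. Theorem~\ref{thm:none} shows that, for realized-path
effects, monotonicity yields no bounds at all.

\textit{Outline.}---Section~\ref{sec:framework} defines the counterfactuals and
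Section~\ref{sec:lp} the LP estimands. Section~\ref{sec:structural} states the
main results. Section~\ref{sec:oneshot} treats one-shot interventions,
Section~\ref{sec:scope} discusses limitations, and Section~\ref{sec:concl}
concludes. All proofs are in the appendix.

\section{Sequential policy counterfactuals}
\label{sec:framework}

We use the framework of \citet{wang}. The observed vector $\bw_t$ contains an
outcome $y_t$ and a policy instrument $z_t$, and
\begin{equation}
\bw_t=\bg(\beps_{-\infty:t}),\qquad
\beps_t=(\eps_{x,t},\eps_{z,t},\bet_t),
\end{equation}
for a measurable mapping $\bg$. Here $\eps_{x,t}$ is the shock of interest,
$\eps_{z,t}$ is the policy shock, with law $\mu$, and $\bet_t$ is a latent vector
of any finite dimension. The vectors $\beps_t$ are i.i.d.\ with mean zero and
identity covariance, and their three blocks are mutually independent.

The researcher observes $\bw_t$, $\eps_{x,t}$, and a proxy
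\begin{equation}
s_t=\pi\eps_{z,t}+\nu_t,\qquad \pi>0.
\end{equation}
The noise process $(\nu_t)$ is stationary and independent of all shocks. It may
be serially dependent. An \emph{economy} consists of $\bg$, the shock laws,
$\pi$, and the noise law. Two economies are \emph{observationally equivalent} if
they give the process $(\bw_t,\eps_{x,t},s_t)_{t\in\mathbb Z}$ the same law.

Fix a horizon $h\ge0$ and a window $\Q=\{0,\dots,q\}$, and write
$\bz_{t,\Q}=(z_t,\dots,z_{t+q})'$. An intervention, indexed by
$\bl=(\lambda_0,\dots,\lambda_q)'\in\R^{q+1}$, replaces $\eps_{z,t+\ell}$ by
$\tilde\eps_{z,t+\ell}$ for $\ell\in\Q$ and changes no other shock. A tilde marks
a variable computed from the modified shocks. We consider two designs.

\begin{description}
\item[Additive design.] The shock is observed, $s_t=\eps_{z,t}$, and $\mu$ has a
positive density $f$. The intervention is
$\tilde\eps_{z,t+\ell}=\eps_{z,t+\ell}+\lambda_\ell$, as in
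\citet[Assumption~4.1(iii)]{wang}.
\item[Tilted design.] The proxy satisfies $\E e^{rs_t}<\infty$ for all real $r$,
while $\pi$, $\mu$, and the noise law are unknown. Let
$\mu^{[r]}(du)\propto e^{ru}\mu(du)$ be the exponential tilt of $\mu$. Then
$\tilde\eps_{z,t+\ell}$ is the quantile of $\mu^{[\pi\lambda_\ell]}$ at the rank
of $\eps_{z,t+\ell}$ under $\mu$, with ties broken by independent randomization.
\end{description}

In the tilted design, $\pi$ only relabels the interventions. The set of
interventions, and hence any counterfactual defined by a target for the
instrument, does not depend on the proxy. If $\mu$ is Gaussian, then
$\tilde\eps_{z,t+\ell}=\eps_{z,t+\ell}+\pi\lambda_\ell$, and the two designs
define the same counterfactuals.

\subsection{Policy-peg impulse responses}

Let $\E_d$ denote expectation with $\eps_{x,t}$ fixed at $d\in\{0,1\}$. We treat
$\E_0$ and $\E_1$ of observed variables as known. This is justified if $0$ and
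$1$ are atoms of $\eps_{x,t}$, or if they lie in its support and the moments are
continuous in $d$. The unrestricted responses are
$\theta_{y,h}=\E_1y_{t+h}-\E_0y_{t+h}$ and
$\bth_z=\E_1\bz_{t,\Q}-\E_0\bz_{t,\Q}$. The policy-peg impulse response is
\begin{equation}
\label{eq:peg}
\beta_{h,\Q}:=\E_1\tilde y_{t+h}-\E_0y_{t+h},
\qquad\text{where $\bl$ solves}\quad
\E_1\tilde\bz_{t,\Q}=\E_0\bz_{t,\Q}.
\end{equation}

\subsection{Policy-path effects}

A path deviation $\bc=(c_0,\dots,c_q)'$ can be imposed in two ways. The
\emph{mean-path effect} imposes it in expectation,
\begin{equation}
\label{eq:meanpath}
\bar\delta_h(\bc):=\E\tilde y_{t+h}-\E y_{t+h},
\qquad\text{where $\bl$ solves}\quad
\E\tilde\bz_{t,\Q}=\E\bz_{t,\Q}+\bc.
\end{equation}

The \emph{realized-path effect}, which is Wang's definition, imposes it history
by history. Call the economy \emph{implementable} if $z_t$ is an increasing
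bijection of $\R$ as a function of $\eps_{z,t}$, for every value of the other
shocks. Let $U$ collect all shocks except the policy shocks in the window. Given
$U$, solving date by date shows that each path $\bz\in\R^{q+1}$ is produced by
exactly one sequence of policy shocks. Let $Y(\bz;U)$ be the resulting value of
$y_{t+h}$. Then
\begin{equation}
\delta_h(\bc):=Y(\bz_{t,\Q}+\bc;U)-Y(\bz_{t,\Q};U).
\end{equation}
This is a random variable, and the intervention behind it may depend on the
latent shocks. In a linear economy it is constant and equals $\bar\delta_h(\bc)$.

\section{Local projection identification}
\label{sec:lp}

The instruments are built from observable weights. Set $M_{-1}=1$ and, for
$\ell\in\Q$,
\begin{equation}
\label{eq:weights}
M_\ell=\prod_{j=0}^{\ell}\frac{f(s_{t+j}-\lambda_j)}{f(s_{t+j})}
\quad\text{(additive)},\qquad
M_\ell=\frac{\exp\bigl(\sum_{j\le\ell}\lambda_js_{t+j}\bigr)}
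{\E\exp\bigl(\sum_{j\le\ell}\lambda_js_{t+j}\bigr)}
\quad\text{(tilted)}.
\end{equation}
Write $M(\bl)=M_q$. Define $\bxi(\bl)=(\xi_0,\dots,\xi_q)'$ by
\begin{equation}
\label{eq:instr}
\xi_\ell=
\begin{cases}
(M_\ell-M_{\ell-1})/\lambda_\ell, & \lambda_\ell\ne0,\\[2pt]
M_{\ell-1}\bigl(s_{t+\ell}-\E[M_{\ell-1}s_{t+\ell}]\bigr), & \lambda_\ell=0.
\end{cases}
\end{equation}
At $\bl=0$ these are the demeaned proxies, that is, Wang's instruments. Since
$M_\ell=M_{\ell-1}$ whenever $\lambda_\ell=0$,
\begin{equation}
\label{eq:telescope}
\bl'\bxi(\bl)=M(\bl)-1.
\end{equation}

\subsection{Policy-peg impulse responses}

The regression is linear, as in \citet{wang},
\begin{equation}
y_{t+h}=\alpha+\beta\,\eps_{x,t}+\bgam'\bz_{t,\Q}+u_{t,h}.
\end{equation}
Its coefficients are defined by
$\E_0u_{t,h}=\E_1u_{t,h}=0$ and $\E_1[\bxi(\bl)u_{t,h}]=0$. Let
$\Sigma_1(\bl)=\E_1[\bxi(\bl)\bz_{t,\Q}']$ and
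$\Gamma_1(\bl)=\E_1[\bxi(\bl)y_{t+h}]$. The instruments have mean zero, so the
coefficient on the shock of interest is
\begin{equation}
\label{eq:betalp}
\beta^{LP}_{h,\Q}(\bl)=\theta_{y,h}-\bth_z'\,\Sigma_1(\bl)^{-1}\Gamma_1(\bl).
\end{equation}
We evaluate it at the solution $\bl^{peg}$ of the observable equation
\begin{equation}
\label{eq:calpeg}
\E_1[M(\bl)\bz_{t,\Q}]=\E_0\bz_{t,\Q}.
\end{equation}

\subsection{Policy-path responses}

The path regression is $y_{t+h}=\alpha+\bgam'\bz_{t,\Q}+v_{t,h}$, with
$\E v_{t,h}=0$ and $\E[\bxi(\bl)v_{t,h}]=0$. Its slope is
\begin{equation}
\bgam^{LP}_{h,\Q}(\bl)=\Sigma(\bl)^{-1}\Gamma(\bl),
\end{equation}
where $\Sigma(\bl)=\E[\bxi(\bl)\bz_{t,\Q}']$ and
$\Gamma(\bl)=\E[\bxi(\bl)y_{t+h}]$. The LP estimand of the path effect is
\begin{equation}
\label{eq:calpath}
\delta_h^{LP}(\bc):=\bgam^{LP}_{h,\Q}(\bl^{path})'\bc,
\qquad\text{where}\quad
\E[M(\bl^{path})\bz_{t,\Q}]=\E\bz_{t,\Q}+\bc.
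\end{equation}
Neither $\bl^{peg}$ nor $\bl^{path}$ depends on the outcome or the horizon.

\section{Structural interpretation of LP counterfactuals}
\label{sec:structural}

\subsection{Restrictions on the expected path}

Let $\phi_\ell(u)$ be the expectation of $z_{t+\ell}$ when the policy shocks at
$t,\dots,t+\ell-1$ are modified according to
$\lambda_0,\dots,\lambda_{\ell-1}$ and $\eps_{z,t+\ell}$ is set to $u$. The
expectation is $\E_1$ for the peg and $\E$ for the path effect.

\begin{assumption}[Nonlinear counterfactual environment]
\label{ass:env}\leavevmode
\begin{enumerate}[(i)]
\item \textup{(Policy invariance.)} The intervention does not change $\bg$.
\item \textup{(Sequential intervention.)} The design is additive or tilted.
\item \textup{(Moments.)} For every $\bl$, the variables $\tilde y_{t+h}$ and
$\tilde\bz_{t,\Q}$ are square integrable under $\E$, $\E_0$, and $\E_1$.
\item \textup{(Relevance.)} For every $\bl$ and $\ell\in\Q$, the function
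$\phi_\ell$ is finite, nondecreasing, and not $\mu$-almost surely constant.
\end{enumerate}
\end{assumption}

In a linear economy, part (iv) says that the impact response of the instrument
to its own shock is nonzero, with its sign normalized. In general it restricts
only an average response, so the instrument may sit at a lower bound in some
states. The outcome is restricted only by the moment condition.

\begin{theorem}[Local projection identification without linearity]
\label{thm:main}
Suppose Assumption~\ref{ass:env} holds.
\begin{enumerate}[(i)]
\item For every $\bl$, the counterfactual law of the process $(\bw_s)$ is its
observed law weighted by $M(\bl)$. The matrices $\Sigma(\bl)$ and
$\Sigma_1(\bl)$ are triangular with positive diagonal.
\item A target $(\tau_0,\dots,\tau_q)'$ for the expected policy path is attained
by at most one $\bl$. It is attained if and only if, for $\ell=0,\dots,q$ in
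turn,
\[
\essinf_\mu\phi_\ell<\tau_\ell<\esssup_\mu\phi_\ell,
\]
where $\phi_\ell$ is evaluated at the $\lambda_0,\dots,\lambda_{\ell-1}$ already
determined.
\item For attainable targets, \eqref{eq:calpeg} and \eqref{eq:calpath} have
unique solutions, and
\[
\beta_{h,\Q}=\beta^{LP}_{h,\Q}(\bl^{peg}),\qquad
\bar\delta_h(\bc)=\delta^{LP}_h(\bc).
\]
\item If $\bg$ is a linear SVMA, then $\beta^{LP}_{h,\Q}(\bl)$ and
$\bgam^{LP}_{h,\Q}(\bl)$ do not depend on $\bl$ and equal the estimands of
\citet{wang}.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. Weighting by $M(\bl)$ changes the law of
the policy shocks and of no other shock, so the weighted data already contain
every state transition that the intervention induces. In the tilted design, the
noise contributes a factor to the weight that integrates to one, and the unknown
scale $\pi$ is absorbed when $\bl$ is matched to the target.

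The choice of instruments can determine the sign of the answer. Let $q=h=0$, let
the shocks be standard normal, and let
\[
z_t=\eps_{x,t}+\eps_{z,t},\qquad y_t=\eps_{z,t}^2-\tfrac12\eps_{x,t}.
\]
The peg shifts the policy shock by $-1$, so $\beta_{0,\Q}=\tfrac12$. The original
instruments give $\gamma=0$ and $\beta=-\tfrac12$. The instrument
\eqref{eq:instr} at $\bl^{peg}$ gives $\gamma=-1$ and $\beta=\tfrac12$.

The next result describes what the original path regression measures. Let
$v^0_{t,h}$ be its residual.

\begin{theorem}[Scope of the original instruments]
\label{thm:scope}
Suppose Assumption~\ref{ass:env} holds with the tilted design. Then
$\bar\delta_h$ is defined and smooth near zero, and
$\nabla\bar\delta_h(0)=\bgam^{LP}_{h,\Q}(0)$. Moreover,
$\bar\delta_h(\bc)=\bgam^{LP}_{h,\Q}(0)'\bc$ for all $\bc$ near zero if and only
if
\[
\E[v^0_{t,h}\mid\eps_{z,t},\dots,\eps_{z,t+q}]=0\quad\text{almost surely}.
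\]
In that case the equality holds for every attainable $\bc$.
\end{theorem}

The proof is in Appendix~\ref{app:scope}.

\subsection{Restrictions on the realized path}

\subsubsection{A sharp bound}

We measure nonlinearity separately in the policy block and the outcome block. For
the intervention $\bl^{path}$ that implements $\bc$ in expectation, let
\[
N_{z,\ell}:=\E\,|\tilde z_{t+\ell}-z_{t+\ell}-c_\ell|.
\]
Let $N_{y,\ell}\in[0,\infty]$ be half the difference between the supremum and the
infimum of the difference quotients of $Y(\bz;U)$ in coordinate $\ell$, taken over
all $\bz$ and $U$. Thus $N_{y,\ell}=0$ means that the outcome has a constant slope
in $z_{t+\ell}$. We use the convention $0\cdot\infty=0$.

\begin{theorem}[Local projection bound for realized-path effects]
\label{thm:bound}\leavevmode
\begin{enumerate}[(i)]
\item Suppose Assumption~\ref{ass:env} holds, the economy is implementable, and
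$\bc$ is attainable in expectation. Whenever the right side below is finite,
$\delta_h(\bc)$ is integrable and
\begin{equation}
\label{eq:bound}
\bigl|\E\,\delta_h(\bc)-\delta^{LP}_h(\bc)\bigr|
\le\sum_{\ell=0}^qN_{z,\ell}\,N_{y,\ell}.
\end{equation}
\item Let $h\ge q\ge1$, $\bc=(1,0,\dots,0)'$, and $a_\ell,b_\ell\ge0$ for
$1\le\ell\le q$. There is a family of observationally equivalent economies as in
\textup{(i)}, with an observed Gaussian policy shock,
$\partial z_t/\partial\eps_{z,t}\equiv1$, $N_{z,0}=0$, and
$(N_{z,\ell},N_{y,\ell})=(a_\ell,b_\ell)$ for $\ell\ge1$, across which
$\E\,\delta_h(\bc)$ takes every value allowed by \eqref{eq:bound}.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:bound}. With additive shifts, the SVMA sets
both factors in every term of \eqref{eq:bound} to zero, but one zero per term
suffices. If $\bz_{t,\Q}$ is a fixed linear function of the policy shocks in the
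window plus any function of $U$, the outcome may be arbitrarily nonlinear. If
$Y(\bz;U)$ is a fixed linear function of $\bz$ plus any function of $U$, the
policy rule may be arbitrarily nonlinear.

By part (ii), no functional of the observed law satisfies \eqref{eq:bound} with a
constant below one. Part (ii) also shows that an additive shock in the policy rule
does not restore identification. Holding later rates at their factual values
while changing an earlier one compares two different histories, an obstacle
familiar from mediation analysis \citep{asp}.

\subsubsection{Failure of identification without restrictions}

Theorem~\ref{thm:bound}(ii) concerns one constructed distribution. We now show
that identification fails at the distributions generated by standard models.

\begin{assumption}[Regular economy]
\label{ass:reg}
The latent vector $\bet_t$ has a positive continuous density $p$. There are
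constants $0<\kappa\le K$ and unit vectors $a,b$ such that, at every shock history
and for every $r>0$:
\begin{enumerate}[(i)]
\item $y_t$ and $z_t$ are $K$-Lipschitz in each of $\eps_{z,t-j}$ and
$\bet_{t-j}$, $0\le j\le h$;
\item adding $r$ to $\eps_{z,t}$, or $ra$ to $\bet_t$, raises $z_t$ by at least
$\kappa r$;
\item adding $rb$ to $\bet_t$ leaves $z_t$ unchanged and raises $y_t$ by at least
$\kappa r$.
\end{enumerate}
\end{assumption}

A Gaussian SVMA satisfies this assumption whenever the policy shock raises $z_t$
on impact and the impact loadings of $y_t$ and $z_t$ on $\bet_t$ are linearly
independent.

\begin{theorem}[The identified set is the real line]
\label{thm:none}
Suppose Assumption~\ref{ass:reg} holds, and let $c_\ell\ne0$ for some
$\ell\le\min(q,h)$. For every real number $\delta^*$ there is an economy $\bg^*$,
with a larger latent vector, such that:
\begin{enumerate}[(i)]
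\item given the paths of $\eps_x$ and $\eps_z$, the process $(\bw_t)$ has the same
law under $\bg^*$ as under $\bg$;
\item under $\bg^*$, $z_t$ is Lipschitz in $\eps_{z,t}$ with slope at least
$\kappa/2$, so the economy is implementable;
\item under $\bg^*$, $\delta_h(\bc)$ is bounded and
$\E\,\delta_h(\bc)=\delta^*$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:none}. The condition on $\bc$ excludes only
deviations whose effect is zero by timing. The conclusion holds even if the policy
shock is observed without error.

In the constructed economy, the instrument occasionally rises steeply over a short
interval of policy shocks whose location is latent. Historical shocks seldom fall
in that interval. A policymaker who must deliver $z_t+c$ exactly is forced into it
with a probability that does not shrink with its length. Outcomes on the interval
can then be placed far in the tail of the observed distribution without altering
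that distribution.

\subsection{Noisy proxies and the choice of design}

Theorem~\ref{thm:main} pairs noisy proxies with tilts. To see whether other
interventions would serve, take $q=0$ and let a \emph{design} be any rule
$\mathcal D$ that assigns to each shock law $\mu$ a set $\mathcal D(\mu)$ of
counterfactual laws for $\eps_{z,t}$. The new shock remains independent of all
other shocks. In a given economy, a design generates a set of laws for
$\tilde\bw_t$. Call $\mathcal D$ \emph{identified at $\mu$} if every economy with
shock law $\mu$ and i.i.d.\ Gaussian noise generates the same set as every economy
observationally equivalent to it.

\begin{theorem}[Interventions identified by a noisy proxy]
\label{thm:proxy}
Let $\mu$ have a positive density and an everywhere finite moment generating
function.
\begin{enumerate}[(i)]
\item A law $\tilde\mu$ belongs to $\mathcal D(\mu)$ for some design identified at
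$\mu$ if and only if $\tilde\mu=\int\mu^{[r]}\,m(dr)$ for a probability measure
$m$.
\item The design consisting of all additive shifts is identified at $\mu$ if and
only if $\mu$ is Gaussian.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:proxy}. It rests on the observation that the
data can never rule out that the proxy is itself the policy shock.

\section{Local projections for one-shot policy counterfactuals}
\label{sec:oneshot}

In the design of \citet{mw}, the whole path is implemented at date $t$ by several
policy shocks. Let $\beps_{z,t}\in\R^{q+1}$ have law $\mu$, and let
$\boldsymbol s_t=\Pi\beps_{z,t}+\boldsymbol\nu_t$. The matrix $\Pi$ is nonsingular
and unknown, the noise is independent of all shocks, and $\boldsymbol s_t$ has an
everywhere finite moment generating function. The intervention $\bl$ gives
$\beps_{z,t}$ the law proportional to $\exp(\bl'\Pi u)\mu(du)$, independently of
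the other shocks. For Gaussian $\mu$ this is a shift by $\Pi'\bl$.

Define the counterfactuals by \eqref{eq:peg} and \eqref{eq:meanpath}. Define the
estimands as in Section~\ref{sec:lp}, with the components of $\boldsymbol s_t$ in
place of $s_t,\dots,s_{t+q}$ in the tilted weights and the instruments.

\begin{theorem}[One-shot identification without linearity]
\label{thm:oneshot}
Suppose parts \textup{(i)} and \textup{(iii)} of Assumption~\ref{ass:env} hold for
this design.
\begin{enumerate}[(i)]
\item The interventions that implement $\bc$ in expectation are exactly the
solutions of the equation in \eqref{eq:calpath}. At any solution with
$\Sigma(\bl)$ nonsingular, $\bar\delta_h(\bc)=\bgam^{LP}_{h,\Q}(\bl)'\bc$.
Likewise, the peg is implemented exactly by the solutions of \eqref{eq:calpeg},
and $\beta_{h,\Q}=\beta^{LP}_{h,\Q}(\bl)$ at any solution with $\Sigma_1(\bl)$
nonsingular.
\item If $\E[\beps_{z,t}\bz_{t,\Q}']$ is nonsingular, there are neighborhoods
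$\mathcal C$ and $\mathcal L$ of zero such that each $\bc\in\mathcal C$ is
implemented by exactly one $\bl\in\mathcal L$, and $\Sigma(\bl)$ is nonsingular on
$\mathcal L$. The same holds for the peg, with $\E_1$, $\Sigma_1$, and $-\bth_z$ in
place of $\E$, $\Sigma$, and $\bc$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:oneshot}. The condition in (ii) is the spanning
condition of \citet[Assumption~5.1]{wang}. The set of interventions does not depend
on $\Pi$, so the individual policy shocks need not be separated. Existence and
uniqueness are only local here, because the system is no longer triangular.

\section{Scope and interpretation}
\label{sec:scope}

\subsection{Costs of dropping linearity}

A linear model needs only orthogonality conditions, and it extrapolates beyond the
observed shocks. We use independence, together with a positive density or
exponential moments. The last two conditions cannot simply be removed. Suppose a
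$\mu$-null set $A$ has positive probability after a shift by $\lambda_0$. Adding a
multiple of $\mathbf 1\{\eps_{z,t-h}\in A\}$ to $y_t$ leaves the observed law
unchanged and moves the counterfactual arbitrarily. Also, the proof of necessity in
Theorem~\ref{thm:proxy}(i) does not use exponential moments. If $\mu$ has a positive
density but no such moments, a design identified at $\mu$ can contain only
$\tilde\mu=\mu$.

Our results concern identification, and we do not develop inference. Large
interventions will be hard to estimate. With a Gaussian shock and i.i.d.\ Gaussian
noise, the weight for the shift $\Delta=\pi\bl$ has second moment
$\exp(\|\Delta\|^2/\varrho^2)$, where $\varrho$ is the correlation between the proxy
and the shock.

\subsection{Plausibility of policy counterfactuals}

Policy invariance is maintained throughout, so the critique of \citet{lucas} applies
as it does in the linear case. The sequential exercise is most credible for
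interventions that are modest in the sense of \citet{lz}. In addition, two
interventions with the same expected policy path can have different effects in a
nonlinear economy. The design is therefore part of the counterfactual question and
should be reported with the answer.

\section{Conclusion}
\label{sec:concl}

Local projections identify policy pegs and changes in the expected policy path
without a linear envelope. The regression stays linear and only the moment conditions
change. A noisy proxy suffices for tilted interventions, and mixtures of tilts exhaust
what it can identify at every noise level. Restrictions on the realized path require
structure. Their average effect is identified when either block of the economy is
linear, is bounded when the departures from linearity are bounded, and can be any real
number when they are not.

\appendix

\section{Appendix: proofs}

We abbreviate $y=y_{t+h}$ and $\bz=\bz_{t,\Q}$.

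\subsection{Theorem \ref{thm:main}}
\label{app:main}

\begin{proof}
We write Steps 1--3 for $\E$. They hold for $\E_1$ as well, since the policy shocks
and the noise are independent of $\eps_{x,t}$. Let $\mu_r$ be the law of
$\tilde\eps_{z,t+\ell}$ when $\lambda_\ell=r$. In both designs it is equivalent to
$\mu$. Let $L_\ell=(d\mu_{\lambda_\ell}/d\mu)(\eps_{z,t+\ell})$, and let $\mathcal S$
be the $\sigma$-field generated by all shocks.

\emph{Step 1: weighting.} We have $M_\ell=L_0\cdots L_\ell W_\ell$, where $W_\ell=1$
in the additive design and
\[
W_\ell=\exp\Bigl(\sum_{j\le\ell}\lambda_j\nu_{t+j}\Bigr)\Big/
\E\exp\Bigl(\sum_{j\le\ell}\lambda_j\nu_{t+j}\Bigr)
\]
in the tilted design. The normalizing constants are finite by H\"older's inequality,
because $\E e^{rs_t}=\E e^{r\pi\eps_{z,t}}\,\E e^{r\nu_t}$ is finite. The factor
$W_\ell$ has mean one and is independent of $\mathcal S$. Hence
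$\E[M(\bl)\mid\mathcal S]=L_0\cdots L_q$, which is the density of the modified shock
process with respect to the original one. For any function $X$ of the shocks with
$\E|\tilde X|<\infty$, policy invariance gives
\begin{equation}
\label{eq:reweight}
\E[M(\bl)X]=\E\tilde X.
\end{equation}
This is the first claim of (i).

\emph{Step 2: feasibility.} Fix $\lambda_0,\dots,\lambda_{\ell-1}$. The mean of
$\tilde z_{t+\ell}$ does not depend on later coordinates of $\bl$ and equals
$H_\ell(\lambda_\ell)$, where $H_\ell(r)=\int\phi_\ell\,d\mu_r$. We claim that
$H_\ell$ is a continuous increasing bijection from $\R$ onto
$(\essinf\phi_\ell,\esssup\phi_\ell)$.

In the additive design, $H_\ell(r)=\int\phi_\ell(u+r)f(u)\,du$. For $r<r'$ we have
$\phi_\ell(u+r)\le\phi_\ell(u+r')$, strictly on a set of positive measure, since a
monotone function that is almost everywhere periodic is constant. Continuity follows
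from dominated convergence, and the limits at $\pm\infty$ from monotone convergence.

In the tilted design, $d\mu_{r'}/d\mu_r$ is strictly increasing for $r<r'$. Its
covariance with $\phi_\ell$ under $\mu_r$, which equals $H_\ell(r')-H_\ell(r)$, is
therefore positive. Continuity again follows from dominated convergence. Given
$B<\esssup\phi_\ell$, choose $u_0$ with $\phi_\ell(u_0)>B$ and $\mu[u_0,\infty)>0$. For
$r>0$,
\[
\int(B-\phi_\ell)^+d\mu_r\le\frac1{\mu[u_0,\infty)}
\int_{u<u_0}(B-\phi_\ell(u))^+e^{\pi r(u-u_0)}\mu(du),
\]
which tends to zero as $r\to\infty$. Thus $H_\ell(r)\to\esssup\phi_\ell$. The limit at
$-\infty$ is symmetric. This proves the claim, and (ii) follows by induction on $\ell$.

\emph{Step 3: rank.} Products of $\xi_\ell$ with $y$ or $\bz$ are integrable, by Step 1
applied to truncations of $\bl$, Assumption~\ref{ass:env}(iii), and the Cauchy--Schwarz
inequality. Also $\E[M_{\ell-1}s_{t+\ell}]=\E[W_{\ell-1}\nu_{t+\ell}]$, with $W_{-1}=1$.
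Hence
\begin{equation}
\label{eq:condxi}
\E[\xi_\ell\mid\mathcal S]=L_0\cdots L_{\ell-1}\times
\begin{cases}
(L_\ell-1)/\lambda_\ell,&\lambda_\ell\ne0,\\
\pi\eps_{z,t+\ell},&\lambda_\ell=0.
\end{cases}
\end{equation}
The last factor has mean zero and is independent of all earlier shocks. So
$\E\xi_\ell=0$, and $\E[\xi_\ell z_{t+j}]=0$ for $j<\ell$. The diagonal entry
$\E[\xi_\ell z_{t+\ell}]$ equals $(H_\ell(\lambda_\ell)-H_\ell(0))/\lambda_\ell$ if
$\lambda_\ell\ne0$, and $\pi\int u\,\phi_\ell(u)\mu(du)$ otherwise. The first is positive
by Step 2. The second is positive because $\mu$ has mean zero and $\phi_\ell$ is
nondecreasing and nonconstant. This completes (i).

\emph{Step 4: identification.} By \eqref{eq:reweight}, the equations in
\eqref{eq:calpeg} and \eqref{eq:calpath} are the restrictions in \eqref{eq:peg} and
\eqref{eq:meanpath}. Their solutions are unique by (ii). By \eqref{eq:telescope} and
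\eqref{eq:reweight},
\[
\bl'\Sigma(\bl)=\E[\tilde\bz-\bz]',\qquad \bl'\Gamma(\bl)=\E[\tilde y-y].
\]
At $\bl^{path}$ the first vector is $\bc'$, so
$\bc'\Sigma^{-1}\Gamma=\bl'\Gamma=\bar\delta_h(\bc)$. Under $\E_1$ and at $\bl^{peg}$ it is
$-\bth_z'$, so $-\bth_z'\Sigma_1^{-1}\Gamma_1=\E_1[\tilde y-y]$. Substitution in
\eqref{eq:betalp} gives $\beta^{LP}_{h,\Q}(\bl^{peg})=\E_1\tilde y-\E_0y$. This proves
(iii).

\emph{Step 5: the linear case.} Let $\Psi$ and $\boldsymbol\psi'$ be the loadings of $\bz$
and $y$ on the policy shocks in the window. By relevance, $\Psi$ is triangular with
positive diagonal. Put $\bgam=(\Psi')^{-1}\boldsymbol\psi$. Then $y-\bgam'\bz$ does not
involve those shocks, so by \eqref{eq:condxi} it is orthogonal to $\bxi(\bl)$ under $\E$
and $\E_1$. Hence $\bgam^{LP}_{h,\Q}(\bl)=\bgam$ and
$\beta^{LP}_{h,\Q}(\bl)=\theta_{y,h}-\bth_z'\bgam$. These are the expressions in
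\citet[Appendix~A.1]{wang}.
\end{proof}

\subsection{Theorem \ref{thm:scope}}
\label{app:scope}

\begin{proof}
The maps $\bl\mapsto\E[M(\bl)\bz]-\E\bz$ and $\bl\mapsto\E[M(\bl)y]-\E y$ are smooth, being
built from ratios of Laplace transforms that converge absolutely everywhere. Their
Jacobians at zero are $\Sigma(0)'$ and $\Gamma(0)'$. The first map is therefore a
diffeomorphism between neighborhoods of zero, and the chain rule gives
$\nabla\bar\delta_h(0)=\Sigma(0)^{-1}\Gamma(0)$.

Let $\beps=(\eps_{z,t},\dots,\eps_{z,t+q})'$. If $\bl$ implements $\bc$, then
\[
\bar\delta_h(\bc)-\bgam^{LP}_{h,\Q}(0)'\bc=\E[M(\bl)v^0_{t,h}]
=\frac{\E\bigl[e^{\pi\bl'\beps}\,\E[v^0_{t,h}\mid\beps]\bigr]}{\E e^{\pi\bl'\beps}}.
\]
If the conditional mean is zero, this vanishes for every $\bl$. Conversely, if it vanishes
for all $\bl$ near zero, uniqueness of Laplace transforms of finite signed measures implies
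that the conditional mean is zero almost surely.
\end{proof}

\subsection{Theorem \ref{thm:bound}}
\label{app:bound}

\begin{proof}
(i) Let $\boldsymbol D=\tilde\bz-\bz-\bc$ under $\bl^{path}$. Then $\E\boldsymbol D=0$ and
$\tilde y=Y(\bz+\bc+\boldsymbol D;U)$. Let $I=\{\ell:N_{z,\ell}>0\}$. For $\ell\notin I$,
$D_\ell=0$ almost surely. For $\ell\in I$, $N_{y,\ell}$ is finite, and we let $\gamma_\ell$ be
the midpoint of the range of the difference quotients in coordinate $\ell$. Changing one
coordinate at a time gives, almost surely,
\[
\Bigl|(\tilde y-y)-\delta_h(\bc)-\sum_{\ell\in I}\gamma_\ell D_\ell\Bigr|
\le\sum_{\ell\in I}N_{y,\ell}|D_\ell|.
\]
So $\delta_h(\bc)$ is integrable. Take expectations and use
$\E[\tilde y-y]=\delta_h^{LP}(\bc)$ from Theorem~\ref{thm:main}.

(ii) On the residues $0,1,2,3$ modulo $4$, let $V$ take the values $(1,1,-1,-1)$ and let $S$
take the values $(1,-1,-1,1)$. Then $S(j+1)=-V(j)$, and $(V,S)$ takes each value in
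$\{\pm1\}^2$ once. The latent shocks at date $t$, before standardization, are independent
variables $\omega_t^1,\dots,\omega_t^q$, uniform on $[0,4)$, and a random sign $\iota_t$ with
mean $r\in[-1,1]$. Put $J_t^\ell=\lfloor\eps_{z,t}+\omega_t^\ell\rfloor \bmod 4$, and let
$\bw_t=(y_t,z_t)'$ with
\[
z_t=\eps_{z,t}+\sum_{\ell=1}^qa_\ell V(J^\ell_{t-\ell}),\qquad
y_t=\iota_t\sum_{\ell=1}^qb_\ell\,S(J^\ell_{t-h})\,z_{t-h+\ell}.
\]
Given any path of policy shocks, the variables $V(J_t^\ell)$ and $S(J_t^\ell)$ are independent
fair signs across all $t$ and $\ell$. This remains true after each $S(J_t^\ell)$ is multiplied by
$\iota_{t+h}$. Hence the observed law does not depend on $r$, and $y$ has mean zero given the
policy shocks. The economy is implementable, and Assumption~\ref{ass:env} holds with
$\phi_\ell(u)=u$. It follows that $\bl^{path}=\bc$ and $\delta^{LP}_h(\bc)=0$.

Under $\bl^{path}$ we have $D_0=0$ and $D_\ell=a_\ell[V(J^\ell_t+1)-V(J_t^\ell)]$ for $\ell\ge1$.
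So $N_{z,0}=0$ and $N_{z,\ell}=a_\ell$. The slope of $Y$ in coordinate $\ell\ge1$ takes the
values $\pm b_\ell$, so $N_{y,\ell}=b_\ell$.

The realized-path intervention raises $\eps_{z,t}$ by one and holds $z_{t+1},\dots,z_{t+q}$ at
their factual values. Therefore
\[
\E\,\delta_h(\bc)=r\sum_{\ell=1}^qb_\ell\,\E[S(J_t^\ell+1)z_{t+\ell}]
=-r\sum_{\ell=1}^qb_\ell\,\E[V(J_t^\ell)z_{t+\ell}]=-r\sum_{\ell=1}^qa_\ell b_\ell.
\]
As $r$ ranges over $[-1,1]$, this covers the interval in \eqref{eq:bound}.
\end{proof}

\subsection{Theorem \ref{thm:none}}
\label{app:none}

\begin{proof}
Let $k$ be the first index with $c_k\ne0$, and put $m=h-k\ge0$ and $n=\min(q,h)$. We may assume
$c_k>0$, since changing the signs of $z$, $\eps_z$, and $a$ preserves
Assumption~\ref{ass:reg}. We will make the latent shocks depend on the policy shocks
structurally, while keeping the two statistically independent.

\emph{Step 1: a random curve with fixed marginal law.} Let $P=1+2(K+c_k)/\kappa>3$. Fix a real
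number $R$ and a small $\rho\in(0,1)$. Define two continuous $P$-periodic functions with values
in $[0,1]$. The function $\sigma$ rises linearly from $0$ to $1$ on $[0,\rho]$ and falls linearly
to $0$ on $[\rho,P]$, where its slope is at least $-\kappa/(2K)$. The function $\chi$ equals $1$ on
$[0,\rho]$, equals $0$ on $[2\rho,P-\rho]$, and is linear in between.

Consider blocks of $m+1$ latent vectors, with product density $p_m$. Let
$\boldsymbol a=(a,0,\dots,0)$ and $\boldsymbol b=(0,\dots,0,b)$; for $m=0$ these are $a$ and $b$.
Let $\zeta$ be uniform on the unit ball of the block space, whose volume we denote by $\upsilon$.
Let $\omega$ be independent of $\zeta$ and uniform on $[0,P)$. Put
\[
\Lambda(u)=\zeta+\sigma(u+\omega)\,\boldsymbol a+R\,\chi(u+\omega)\,\boldsymbol b,\qquad u\in\R.
\]
The law of $\Lambda(u)$ does not depend on $u$. Its density $p_\Lambda$ satisfies
\[
p_\Lambda(v)\le\upsilon^{-1}\Bigl(\mathbf 1\{\|v\|\le2\}
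+\frac{3\rho}{P}\,\mathbf 1\{\|v\|\le2+|R|\}\Bigr).
\]
Set $\vartheta=\frac12\min\{1,\upsilon\min_{\|v\|\le2}p_m(v)\}$, which does not depend on $R$ or
$\rho$. Take $\rho$ so small that $3\rho/(P\upsilon)\le\min_{\|v\|\le2+|R|}p_m(v)$. Then
$\vartheta p_\Lambda\le p_m$.

Let $\Phi_R$ be the random function that equals $\Lambda$ with probability $\vartheta$, and
otherwise equals a constant drawn from the density $(p_m-\vartheta p_\Lambda)/(1-\vartheta)$. For
every $u$, the vector $\Phi_R(u)$ has density exactly $p_m$.

\emph{Step 2: the economy.} Enlarge the latent vector at each date $s$ by a fair coin
$A_s\in\{0,1\}$ and by the finitely many variables that define an independent copy $\Phi_{R,s}$.
These variables have finite variance and can be standardized. Call $s$ a \emph{start} if $A_s=1$
and $A_{s-j}=0$ for $1\le j\le h$. Distinct starts are more than $h$ dates apart. So the blocks
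$\{s,\dots,s+m\}$ are disjoint, and $\{t,\dots,t+h\}$ contains at most one start. For each start
$s$ set
\[
(\bet^*_s,\dots,\bet^*_{s+m})=\Phi_{R,s}(\eps_{z,s}),
\]
and set $\bet^*_s=\bet_s$ at dates outside all blocks. Let $\bg^*$ apply $\bg$ to the sequence
$(\eps_{x,s},\eps_{z,s},\bet^*_s)_{s\le t}$. This is a time-invariant measurable function of
current and past shocks.

Given the coins and the paths of $\eps_x$ and $\eps_z$, the vectors $\bet^*_s$ are i.i.d.\ with
density $p$. This proves (i). For (ii), only a start with $\Phi_{R,s}=\Lambda$ needs checking. The
$\boldsymbol b$ term does not affect $z_s$, by timing if $m>0$ and by Assumption~\ref{ass:reg}(iii)
if $m=0$. The slope of $z_s$ in $\eps_{z,s}$ is at least $\kappa$ where $\sigma$ rises, and at least
$\kappa-K\cdot\kappa/(2K)=\kappa/2$ where it falls. It is bounded because $\sigma$ is Lipschitz.

\emph{Step 3: all effects but one are bounded.} Implement $\bc$ history by history under $\bg^*$.
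The policy shocks before $t+k$ do not change. Up to date $t+h$, the sequence $\bet^*$ can then
change in only two ways:
\begin{enumerate}[(a)]
\item by a move of length at most one along $a$, at a single start in $\{t+k,\dots,t+n\}$;
\item by a move along $b$ at date $t+h$.
\end{enumerate}
Move (b) occurs only on the event $G$ that $t+k$ is a start and $\Phi_{R,t+k}=\Lambda$, because the
block of a later start ends after $t+h$. We have $\Prob(G)=2^{-h-1}\vartheta$. On $G$, move (b) equals
$R(\tilde\chi-\chi_0)b$, where $\chi_0=\chi(\eps_{z,t+k}+\omega)$,
$\tilde\chi=\chi(\tilde\eps_{z,t+k}+\omega)$, and $\omega$ is the phase drawn at $t+k$.

Move (b) does not affect $z_t,\dots,z_{t+h}$. Hence the changes $\Delta_\ell$ in the policy shocks
satisfy
\[
\kappa|\Delta_\ell|\le|c_\ell|+K+K\sum_{j<\ell}|\Delta_j|,\qquad\ell\le n.
\]
They are therefore bounded uniformly in $R$ and $\rho$. By Assumption~\ref{ass:reg}(i), their effect
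on $y$, together with that of move (a), is at most some constant $C$ in absolute value, and $C$ does
not depend on $R$ or $\rho$. The slope of $y$ along $b$ lies in $[\kappa,K]$. Thus
$|\delta_h(\bc)|\le C+K|R|$, and for $R\ne0$,
\begin{equation}
\label{eq:lower}
\operatorname{sign}(R)\,\delta_h(\bc)\ge-C+|R|\,\mathbf 1_G\,(\kappa\tilde\chi-K\chi_0).
\end{equation}

\emph{Step 4: the intervention lands on the steep segment.} Condition on $G$ and on all primitive
shocks except $\omega$. Write $u_0=\eps_{z,t+k}$. Let $F(u,v)$ be the value that $\bg$ assigns to
$z_{t+k}$ when the policy shock is $u$ and the latent vector is the first component of $\zeta$ plus
$va$. Define $x\in[0,P)$ by $u_0+x+\omega\equiv0\pmod P$. Then $x$ is uniform, and
$[u_0+x,u_0+x+\rho]$ is a segment on which $\sigma(\cdot+\omega)$ rises and $\chi(\cdot+\omega)=1$.

The factual instrument is $F(u_0,\sigma(-x))$. The gap between its value at the left end of the
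segment and its factual value is
\[
T(x)=F(u_0+x,0)-F(u_0,\sigma(-x)).
\]
On $[0,P-1]$, the function $x\mapsto\sigma(-x)$ starts at zero and has slope in $[0,\kappa/(2K)]$.
Hence $T$ is $2K$-Lipschitz there, $T(0)=0$, and $T(P-1)\ge\kappa(P-1)/2\ge c_k$. The set
\[
\mathcal X=\{x\in[0,P-1]:c_k-\kappa\le T(x)\le c_k\}
\]
therefore has an image under $T$ that contains an interval of length $\min(\kappa,c_k)$. So its
Lebesgue measure is at least $\min(\kappa,c_k)/(2K)$.

Along the segment the instrument rises by $F(u_0+x+\rho,1)-F(u_0+x,0)\ge\kappa$. For
$x\in\mathcal X$, the unique shock that raises the instrument by $c_k$ must lie on the segment, and
then $\tilde\chi=1$. Consequently
\[
\E[\tilde\chi\mid G]\ge p_*:=\frac{\min(\kappa,c_k)}{2KP},
\qquad\text{whereas}\qquad
\E[\chi_0\mid G]\le\frac{3\rho}{P}.
\]
Decrease $\rho$ if necessary so that $3K\rho/P\le\kappa p_*/2$. By \eqref{eq:lower},
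\[
\operatorname{sign}(R)\,\E\,\delta_h(\bc)\ge-C+2^{-h-2}\vartheta\kappa p_*\,|R|.
\]
For large $R$, the economy built from $\Phi_R$ thus has $\E\,\delta_h(\bc)>\delta^*$, and the economy
built from $\Phi_{-R}$ has $\E\,\delta_h(\bc)<\delta^*$.

\emph{Step 5: intermediate values.} At each date, independently, use $\Phi_R$ with probability
$\alpha$ and $\Phi_{-R}$ otherwise. Parts (i) and (ii), and boundedness of $\delta_h(\bc)$, hold as
before. Condition on the coins $(A_s)$. If there is no start in $\{t+k,\dots,t+n\}$, then
$\delta_h(\bc)$ is the effect under $\bg$ evaluated at $(\eps_x,\eps_z,\bet^*)$, and its law does not
depend on $\alpha$. Otherwise there is exactly one such start $s$. Then $\delta_h(\bc)$ is determined
by the random function drawn at $s$, the observed shocks, and the values of $\bet^*$ outside the block
of $s$. The last two are independent of that function and have a joint law free of $\alpha$. Hence
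$\E\,\delta_h(\bc)$ is affine in $\alpha$, and it equals $\delta^*$ for some $\alpha\in(0,1)$.
\end{proof}

\subsection{Theorem \ref{thm:proxy}}
\label{app:proxy}

We use two classical results. If moment generating functions are finite on $\R$ and converge
pointwise to a finite limit, the limit is the moment generating function of a probability law
\citep{curtiss}. If a sum of two independent variables is Gaussian, both are Gaussian, possibly
degenerate \citep{cramer}. The limiting argument below is a version of the representation of
positive solutions of the heat equation in \citet{widder}.

\begin{proof}
(i) \emph{Necessity.} Let $\mathcal D$ be identified at $\mu$ and let $\tilde\mu\in\mathcal D(\mu)$.
Fix $\tau>0$. In a first economy, $y_t=z_t=\eps_{z,t}$ and $s_t=\eps_{z,t}+\nu_t$, with $\nu_t$
i.i.d.\ $N(0,\tau)$. Let $n_\tau$ and $f_\tau$ be the densities of $\nu_t$ and $s_t$. In a second
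economy, the policy shock is $s_t/\sqrt{1+\tau}$ and there is no noise. There $y_t=z_t$ is drawn, by
means of a latent uniform variable, from the law
\[
\frac{n_\tau(s_t-u)}{f_\tau(s_t)}\,\mu(du).
\]
This is the conditional law of $z_t$ given $s_t$ in the first economy, so the two are observationally
equivalent.

In the first economy, $\tilde\mu$ is a counterfactual law of $z_t$. It must also be one in the second,
under some counterfactual law $Q_\tau$ of $s_t$. Since
$n_\tau(s-u)=n_\tau(s)e^{su/\tau}e^{-u^2/(2\tau)}$, it follows that $\tilde\mu$ has the $\mu$-density
\[
L_\tau(u)=\int\frac{n_\tau(s-u)}{f_\tau(s)}\,Q_\tau(ds)=e^{-u^2/(2\tau)}\int e^{ru}\,m_\tau(dr)
\]
for a nonzero positive measure $m_\tau$. The last integral is finite for Lebesgue-almost every $u$.
By convexity it is finite everywhere, and hence continuous. As $\mu$ has a positive density, all the
$L_\tau$ equal one continuous positive function $L$.

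The probability law $m_\tau/L(0)$ has moment generating function $e^{u^2/(2\tau)}L(u)/L(0)$. Let
$\tau\to\infty$. Curtiss's theorem gives $L(u)=\int e^{ru}m_\infty(dr)$ for a finite positive measure
$m_\infty$. Then $\tilde\mu=\int\mu^{[r]}m(dr)$ with $m(dr)=\E[e^{r\eps_{z,t}}]\,m_\infty(dr)$, and $m$
has mass one.

\emph{Sufficiency.} Given $m$, let $\mathcal D(\mu_1)=\{\int\mu_1^{[\alpha r]}m(dr):\alpha\in\R\}$ if
$\mu_1$ has an everywhere finite moment generating function, and $\mathcal D(\mu_1)=\{\mu_1\}$
otherwise. With shock law $\mu$ and Gaussian noise, $s_t$ has an everywhere finite moment generating
function. So does the policy shock of any equivalent economy. By \eqref{eq:reweight} for bounded $X$,
the counterfactual laws of $\bw_t$ in each of these economies are the observed law weighted by
$\int M(\alpha r)\,m(dr)$, $\alpha\in\R$. This set depends only on the observed law.

(ii) Suppose the additive design is identified at $\mu$, and let $f$ be the density of $\mu$. By the
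proof of (i), for each real $d$ the ratio $L^d(u)=f(u-d)/f(u)$ has a continuous log-convex version.
Since $L^d(u)L^{-d}(u-d)=1$, the function $\log L^d$ is also concave, and so is affine, with slope
$r(d)$, say. The cumulant generating function $\Omega$ of $\mu$ then satisfies
\[
\Omega(u+r(d))-\Omega(r(d))=\Omega(u)+ud\qquad\text{for all }u.
\]
Differentiating at $u=0$ gives $\Omega'(r(d))=d$ and $\Omega''(r(d))=1$. Since $\Omega'$ is injective,
every real $r$ equals $r(d)$ for $d=\Omega'(r)$. Thus $\Omega''\equiv1$ and $\mu$ is Gaussian.

Conversely, if $\mu$ and the noise are Gaussian, so is $s_t$. By Cram\'er's theorem, every equivalent
economy has a Gaussian policy shock. In all of them shifts are tilts, and the sufficiency argument
applies with $m$ a point mass at one.
\end{proof}

\subsection{Theorem \ref{thm:oneshot}}
\label{app:oneshot}

\begin{proof}
The noise factors out of $M(\bl)$ as in Step 1 of Appendix~\ref{app:main}. So
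$\E[M(\bl)\mid\mathcal S]$ is the density of the tilted law of $\beps_{z,t}$, and \eqref{eq:reweight}
holds. The identities in Step 4 there use only \eqref{eq:reweight}, \eqref{eq:telescope}, and
nonsingularity. This proves (i).

For (ii), the map $Z(\bl)=\E[M(\bl)\bz]-\E\bz$ is smooth. Its Jacobian at zero is the transpose of
$\Sigma(0)=\Pi\,\E[\beps_{z,t}\bz']$, which is nonsingular. The inverse function theorem gives local
existence and uniqueness. In both cases of \eqref{eq:instr}, row $\ell$ of $\Sigma(\bl)$ equals
\[
\int_0^1\partial_\ell Z(\lambda_0,\dots,\lambda_{\ell-1},u\lambda_\ell,0,\dots,0)'\,du.
\]
Hence $\Sigma(\bl)$ is continuous, and it is nonsingular near zero. The argument under $\E_1$ is
identical.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Avin et~al.(2005)]{asp}
C.~Avin, I.~Shpitser, and J.~Pearl. Identifiability of path-specific effects.
\emph{Proceedings of IJCAI}, 357--363, 2005.

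\bibitem[Barnichon and Mesters(2023)]{bm}
R.~Barnichon and G.~Mesters. A sufficient statistics approach for macro policy.
\emph{American Economic Review}, 113:2809--2845, 2023.

\bibitem[Bernanke et~al.(1997)]{bgw}
B.~S. Bernanke, M.~Gertler, and M.~Watson. Systematic monetary policy and the effects of oil price
shocks. \emph{Brookings Papers on Economic Activity}, 1997(1):91--157, 1997.

\bibitem[Cram\'er(1936)]{cramer}
H.~Cram\'er. \"Uber eine Eigenschaft der normalen Verteilungsfunktion.
\emph{Mathematische Zeitschrift}, 41:405--414, 1936.

\bibitem[Curtiss(1942)]{curtiss}
J.~H. Curtiss. A note on the theory of moment generating functions.
\emph{Annals of Mathematical Statistics}, 13:430--433, 1942.

\bibitem[D\'iaz and Hejazi(2020)]{dh}
I.~D\'iaz and N.~S. Hejazi. Causal mediation analysis for stochastic interventions.
\emph{Journal of the Royal Statistical Society, Series B}, 82:661--683, 2020.

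\bibitem[Gon\c{c}alves et~al.(2026)]{ghkp}
S.~Gon\c{c}alves, A.~M. Herrera, L.~Kilian, E.~Pesavento, and I.~Kelanemer Holban.
Semiparametric local projections. arXiv:2606.13519, 2026.

\bibitem[Hoderlein et~al.(2016)]{hhkm}
S.~Hoderlein, H.~Holzmann, M.~Kasy, and A.~Meister. Erratum regarding ``Instrumental variables with
unrestricted heterogeneity and continuous treatment''. Boston College Working Papers in Economics
896, 2016.

\bibitem[Imbens and Newey(2009)]{in}
G.~W. Imbens and W.~K. Newey. Identification and estimation of triangular simultaneous equations
models without additivity. \emph{Econometrica}, 77:1481--1512, 2009.

\bibitem[Kasy(2014)]{kasy}
M.~Kasy. Instrumental variables with unrestricted heterogeneity and continuous treatment.
\emph{Review of Economic Studies}, 81:1614--1636, 2014.

\bibitem[Kitagawa and Martinalli(2026)]{km}
T.~Kitagawa and S.~Martinalli. Evidence-based policy choice in macroeconomics.
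arXiv:2610.27405, 2026.

\bibitem[Koles\'ar and Plagborg-M{\o}ller(2025)]{kpm}
M.~Koles\'ar and M.~Plagborg-M{\o}ller. Dynamic causal effects in a nonlinear world: the good, the
bad, and the ugly. \emph{Journal of Business \& Economic Statistics}, 2025. arXiv:2411.10415.

\bibitem[Leeper and Zha(2003)]{lz}
E.~M. Leeper and T.~Zha. Modest policy interventions.
\emph{Journal of Monetary Economics}, 50:1673--1700, 2003.

\bibitem[Lucas(1976)]{lucas}
R.~E. Lucas. Econometric policy evaluation: a critique.
\emph{Carnegie-Rochester Conference Series on Public Policy}, 1:19--46, 1976.

\bibitem[McKay and Wolf(2023)]{mw}
A.~McKay and C.~K. Wolf. What can time-series regressions tell us about policy counterfactuals?
\emph{Econometrica}, 91:1695--1725, 2023.

\bibitem[Nakamura(1990)]{nakamura}
T.~Nakamura. Corrected score function for errors-in-variables models: methodology and application to
generalized linear models. \emph{Biometrika}, 77:127--137, 1990.

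\bibitem[Rakshit et~al.(2024)]{rlk}
P.~Rakshit, A.~W. Levis, and L.~Keele. Local effects of continuous instruments without positivity.
arXiv:2409.07350, 2024.

\bibitem[Rambachan and Shephard(2021)]{rs}
A.~Rambachan and N.~Shephard. When do common time series estimands have nonparametric causal meaning?
Working paper, 2021. arXiv:1903.01637.

\bibitem[Robertson et~al.(2005)]{rtw}
J.~C. Robertson, E.~W. Tallman, and C.~H. Whiteman. Forecasting using relative entropy.
\emph{Journal of Money, Credit and Banking}, 37:383--401, 2005.

\bibitem[Schindl et~al.(2024)]{ssk}
K.~Schindl, S.~Shen, and E.~H. Kennedy. Incremental effects for continuous exposures.
arXiv:2409.11967, 2024.

\bibitem[Sims and Zha(2006)]{simszha}
C.~A. Sims and T.~Zha. Does monetary policy generate recessions?
\emph{Macroeconomic Dynamics}, 10:231--272, 2006.

\bibitem[Wang(2024)]{wang}
E.~Wang. Local projections identify the same policy counterfactuals as empirical and structural
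models. arXiv:2409.09577, 2024.

\bibitem[Widder(1963)]{widder}
D.~V. Widder. The role of the Appell transformation in the theory of heat conduction.
\emph{Transactions of the American Mathematical Society}, 109:121--134, 1963.

\end{thebibliography}

\end{document}
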